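\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\un}{\underline}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\cQ}{\textup{(c$_\Q$)}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{pd}
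\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\AR}{\mathsf{AR}}
\DeclareMathOperator{\CM}{\mathsf{CM}}

\begin{document}
\title[Auslander-Reiten relations and finite type]
{Auslander-Reiten relations and finite type:\\ a short proof of Enomoto's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto showed that finite type is equivalent to the condition ``AR=Ex'' on
the Grothendieck group for contravariantly finite resolving subcategories over
artin algebras, and for Cohen-Macaulay modules over orders with an isolated
singularity which are Gorenstein or of finite global dimension. For other such
orders he obtained finiteness of syzygies. We give a short proof of these
results and of the general criterion behind them. It uses one numerical
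function, which is positive on almost all indecomposables and changes sign
under syzygy. The same function shows that no homological assumption is needed
in dimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a Krull-Schmidt exact category $\EE$, and write $\KKK_0(\EE,0)$ for
its split Grothendieck group. Each conflation $\delta: X\infl Y\defl Z$ has a
class $[\delta]:=[X]-[Y]+[Z]$ in this group. These classes generate the group
$\Ex(\EE)$ of relations for $\KKK_0(\EE)$, and those of the Auslander-Reiten
(AR) conflations generate a subgroup $\AR(\EE)$. The starting point of the
subject is the following.

\begin{theorem}[Butler \cite{but}, Auslander \cite{relations}]
An artin algebra $\Lambda$ is representation-finite exactly when
$\AR(\fmod\Lambda)=\Ex(\fmod\Lambda)$.
\end{theorem}

Versions for Cohen-Macaulay modules are due to Auslander-Reiten \cite{ar},
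Hiramatsu \cite{hir} and Kobayashi \cite{ko}. Enomoto \cite{en} extended them
by comparing the following conditions.
\begin{itemize}
\item[(a)] $\EE$ is of finite type.
\item[(b)] $\EE$ is \emph{admissible}: for each conflation
$\delta:X\infl Y\defl Z$, its \emph{defect}
$\delta^*:=\coker(\EE(-,Y)\to\EE(-,Z))$ is a functor of finite length.
\item[(c)] $\AR(\EE)=\Ex(\EE)$.
\item[\cQ] $\AR(\EE)\otimes_\Z\Q=\Ex(\EE)\otimes_\Z\Q$.
\end{itemize}
Our aim is a simpler proof of his three main theorems, which we state in the
full form given in the body of his paper.

\begin{theoremi}[{\cite[Theorem 4.11]{en}}]\label{A}
For a contravariantly finite resolving subcategory $\EE$ of $\fmod\Lambda$,
where $\Lambda$ is an artin algebra, the four conditions are equivalent.
\end{theoremi}

\begin{theoremi}[{\cite[Theorem 4.15, Corollary 5.3]{en}}]\label{B}
Let $\EE=\CM\Lambda$, where $\Lambda$ is an order over a complete
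Cohen-Macaulay local ring $R$ and has at most an isolated singularity.
\begin{enumerate}
\item We have \textup{(a) $\Leftrightarrow$ (b) $\Rightarrow$ (c)}
$\Rightarrow$ \cQ.
\item If $\gl\Lambda<\infty$, then the four conditions are equivalent.
\item If \cQ{} holds, then the category $\Omega\EE$ of syzygies is of finite
type.
\item If $\Lambda$ is a Gorenstein order, then the four conditions are
equivalent.
\end{enumerate}
\end{theoremi}

The third theorem involves the condition (CF): whenever two conflations have
the same three terms and one has a defect of finite length, so has the other.

\begin{theoremi}[{\cite[Proposition 3.3, Theorem 3.7]{en}}]\label{C}
Let $\EE$ be a Krull-Schmidt exact category.
\begin{enumerate}
\item Assume that $\EE$ has a projective generator. Then
\textup{(a) $\Rightarrow$ (b)} if the stable category $\un\EE$ is Hom-finite,
and \textup{(b) $\Rightarrow$ (a)} if $\un\EE$ has a weak cogenerator.
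\item We have \textup{(b) $\Leftrightarrow$ [(c) and (CF)] $\Leftrightarrow$
[\cQ{} and (CF)]}.
\end{enumerate}
\end{theoremi}

The main difficulty is to deduce finiteness from \cQ{} for orders, where
Hom-modules have infinite length. In \cite{en} this takes three arguments, one
for each of Theorem \ref{B}(2), (3) and (4). Each verifies a form of (CF) by
means of long exact sequences of stable Hom functors. The one for syzygies also
requires a fully faithful left adjoint of $\Omega$. Kobayashi's proof of the
commutative case uses an adjoint of $\Omega$ as well.

We replace all of this by one count of lengths in the ordinary
$\Ext^1$-sequence (Lemma \ref{count}). It turns \cQ{} into a function
$\theta$ on objects such that
\[
\theta(W)>0\ \text{ for all but finitely many indecomposable }W,
\qquad \theta(\Omega W)=-\theta(W)\ \text{ for all }W.
\]
If the global dimension is finite, the second property forces $\theta=0$, so
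the first gives finite type. In general, almost every indecomposable syzygy
comes from one of the finitely many indecomposables on which $\theta$ is
negative. Over a Gorenstein order every object is a syzygy. Neither (CF) nor
admissibility occurs in this argument.

For the opposite direction we split AR relations off a given relation by
pullbacks. Thus we need neither the theory of effaceable functors from
\cite{en2}, on which \cite{en} rests, nor an existence theorem for AR
sequences. Apart from textbook homological algebra, the only result quoted in
the proofs of Theorems \ref{A}--\ref{C} is the existence of Cohen-Macaulay
approximations \cite{ab}, which is also used in \cite{en}.

Several ingredients are not new. Counting lengths of Hom-modules, which is our
argument in the artin case, is Auslander's method \cite{relations}. The weak
cogenerator comes from \cite[Lemma 2.4]{ar} and \cite[Proposition 4.7]{en}.
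Testing a single relation is the approach of \cite{hir,ko,hau} and, recently,
\cite{xz}. Lemma \ref{count}(2) is a counterpart of the count for triangles in
the proof of \cite[Lemma 2.3]{hau}; the point is that with $\Ext^1$ in place of
stable Hom it needs no Frobenius hypothesis and no inverse of $\Omega$.
Induction on the length of the defect is used in \cite{en} and, for Hom-finite
extriangulated categories, by Zhou-Zhu \cite{zz}, who first construct AR
conflations and then remove simple quotients. Finally, the proof of
Proposition \ref{cf} is Enomoto's, and is included to make Theorem \ref{C}
complete.

Section \ref{sec2} contains the count of lengths. Section \ref{sec3} proves
Theorem \ref{C} and introduces $\theta$. Theorems \ref{A} and \ref{B} are
deduced in Sections \ref{sec4} and \ref{sec5}. Appendix \ref{app}, which is not
used elsewhere, answers the question of \cite[Remark 4.16]{en} in dimension
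one.

\subsection{Notation and conventions}
From now on $\EE$ is a skeletally small Krull-Schmidt exact category (see
\cite{buhler}), linear over a commutative noetherian ring $R$, possibly $\Z$.
Functors are additive. We write $\ell$ for length over $R$. A category is
\emph{Hom-finite}, respectively \emph{Ext-finite}, if all its Hom-modules,
respectively $\Ext^1$-modules, have finite length. \emph{Finite type} means
that the set $\ind\EE$ of isomorphism classes of indecomposables is finite.

A morphism to $Z$ is \emph{right almost split} if the morphisms factoring
through it are exactly the non-retractions to $Z$; \emph{left almost split} is
dual. An \emph{AR conflation} has a left almost split inflation and a right
almost split deflation. Its end terms are indecomposable.

Having a \emph{projective generator} means having enough projectives, with only
finitely many indecomposable ones. In that case we fix for each $W$ a
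conflation $\sigma_W:\Omega W\infl P_W\defl W$ with $P_W$ projective. We write
$\un\EE$ for $\EE$ modulo the morphisms factoring through projectives, and
$\Omega\EE$ for the subcategory of objects admitting an inflation into a
projective; it is closed under summands. An object $C$ is a \emph{weak
cogenerator} of $\un\EE$ if $\un\EE(W,C)\ne0$ for every non-projective $W$.

\section{Preliminaries}\label{sec2}
We regard a conflation $\delta:X\xrightarrow{f}Y\xrightarrow{g}Z$ as an element
of $\Ext^1(Z,X)$, and write $\delta h$ for its pullback along $h$ and $u\delta$
for its pushout along $u$. Thus $\delta h=0$ if and only if $h$ factors through
$g$, and $u\delta=0$ if and only if $u$ factors through $f$. The exact sequence
\begin{equation}\label{long}
0\to\EE(W,X)\to\EE(W,Y)\to\EE(W,Z)\to\Ext^1(W,X)\to\Ext^1(W,Y)\to\Ext^1(W,Z)
\end{equation}
identifies $\delta^*(W)$ with the submodule $\{\delta h\mid h:W\to Z\}$ of
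$\Ext^1(W,X)$. Defects vanish on projectives, and $\sigma_C^*=\un\EE(-,C)$.

The defect of an AR conflation ending at $Z$ is $\EE(-,Z)$ modulo the
non-retractions. It vanishes on every indecomposable other than $Z$, and it is
simple because any retraction generates $\EE(-,Z)$. We recall the standard
converse.

\begin{lemma}\label{simple}
Let $S$ be a simple contravariant functor on $\EE$, let $W$ be indecomposable,
and let $0\neq s\in S(W)$. The map $\EE(-,W)\to S$ sending $1_W$ to $s$ is
onto, and its kernel consists of the non-retractions. In particular, $S$
vanishes on every indecomposable other than $W$.
\end{lemma}
\begin{proof}
As $S$ is simple, the map is onto and its kernel is a maximal subfunctor. The
kernel does not contain $1_W$, hence contains no retraction. The
non-retractions form a proper subfunctor since $\End(W)$ is local, so the two
subfunctors coincide.
\end{proof}

The second part of the next lemma is our main tool.

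\begin{lemma}\label{count}
Let $\delta:X\xrightarrow{f}Y\xrightarrow{g}Z$ be a conflation and $W\in\EE$.
\begin{enumerate}
\item If $\EE$ is Hom-finite, then
$\ell\,\delta^*(W)=\ell\,\EE(W,X)-\ell\,\EE(W,Y)+\ell\,\EE(W,Z)$.
\item Let $V\infl P\defl W$ be a conflation with $P$ projective. If the values
of $\Ext^1(W,-)$ have finite length, then
\[
\ell\,\delta^*(W)+\ell\,\delta^*(V)
=\ell\Ext^1(W,X)-\ell\Ext^1(W,Y)+\ell\Ext^1(W,Z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from \eqref{long}.

(2) We have $\Ext^1(W,-)=\coker(\EE(P,-)\to\EE(V,-))$. So the cokernel of
$\Ext^1(W,g)$ is $\EE(V,Z)$ modulo the maps factoring through $g$ and the maps
factoring through $V\to P$. The latter are among the former because $P$ is
projective. Hence this cokernel is $\delta^*(V)$, and \eqref{long} gives an
exact sequence
\[
0\to\delta^*(W)\to\Ext^1(W,X)\to\Ext^1(W,Y)\to\Ext^1(W,Z)\to\delta^*(V)\to0.
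\qedhere
\]
\end{proof}

\section{General implications among (a), (b) and (c)}\label{sec3}
Propositions \ref{ab}, \ref{bc} and \ref{cf} below prove Theorem \ref{C}, since
(b) $\Rightarrow$ (CF) and (c) $\Rightarrow$ \cQ{} are trivial.

\subsection{Conditions (a) and (b)}
\begin{proposition}\label{ab}
Assume that $\EE$ has a projective generator.
\begin{enumerate}
\item If $\un\EE$ is Hom-finite or $\EE$ is Ext-finite, then
\textup{(a) $\Rightarrow$ (b)}.
\item If $\un\EE$ has a weak cogenerator $C$, then
\textup{(b) $\Rightarrow$ (a)}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $G$ be the direct sum of the indecomposables, and let
$\delta:X\infl Y\defl Z$ be a conflation. A subfunctor $M$ of $\delta^*$ is
determined by the $R$-submodule $M(G)$ of $\delta^*(G)$. The module
$\delta^*(G)$ has finite length, being both a quotient of $\un\EE(G,Z)$ and a
submodule of $\Ext^1(G,X)$.

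(2) The functor $\sigma_C^*$ is non-zero on every non-projective
indecomposable. It has finite length, so by Lemma \ref{simple} it is non-zero
on only finitely many indecomposables.
\end{proof}

\subsection{Conditions (b) and (c)}
The following lemma is a classical argument of Auslander-Reiten theory; compare
\cite[Lemma 2.1]{zz}.

\begin{lemma}\label{ras}
If the deflation of $\varepsilon:X\infl E\defl W$ is right almost split, then
$[\varepsilon]\in\AR(\EE)$.
\end{lemma}
\begin{proof}
Any such $\varepsilon$ is a pushout of every non-split conflation ending at
$W$, since the deflation of the latter factors through that of $\varepsilon$.

Decompose $X$ into indecomposables and choose a non-zero component
$\alpha\in\Ext^1(W,X_0)$ of $\varepsilon$. Then $\alpha t=0$ for all
non-retractions $t$, so the deflation of $\alpha$ is right almost split too.
Suppose that $u\alpha\ne0$. By the first paragraph, $\alpha=vu\alpha$ for some
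$v$. Then $1-vu$ is a non-unit of the local ring $\End(X_0)$, so $vu$ is a unit
and $u$ is a section. This shows that $\alpha$ is an AR conflation.

By the first paragraph again, $\varepsilon=u\alpha$ for some $u$, which must be
a section. Thus $\varepsilon$ is the direct sum of $\alpha$ and a conflation
$X'\infl X'\defl0$, and $[\varepsilon]=[\alpha]$.
\end{proof}

\begin{proposition}\label{bc}
If $\delta^*$ has finite length, then $[\delta]\in\AR(\EE)$. Hence
\textup{(b) $\Rightarrow$ (c)}.
\end{proposition}
\begin{proof}
Write $\delta:X\to Y\xrightarrow{g}Z$ and use induction on the length. If
$\delta^*=0$, then $\delta$ splits and $[\delta]=0$. Otherwise choose a simple
subfunctor $S\subseteq\delta^*$, an indecomposable $W$, and $h:W\to Z$ with
$0\ne\delta h\in S(W)$. The pullback $E$ of $g$ and $h$ lies in two conflations
(see the dual of \cite[Proposition 2.12]{buhler})
\[
\delta h:\ X\to E\to W,\qquad
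\delta':\ E\to Y\oplus W\xrightarrow{(g,\,h)}Z,
\]
and visibly $[\delta]=[\delta h]+[\delta']$. By Lemma \ref{simple}, the
deflation of $\delta h$ is right almost split, so $[\delta h]\in\AR(\EE)$ by
Lemma \ref{ras}. As $\delta h$ generates $S$, the defect of $\delta'$ is
$\delta^*/S$. Hence $[\delta']\in\AR(\EE)$ by induction.
\end{proof}

The next implication is not needed for Theorems \ref{A} and \ref{B}.

\begin{proposition}\label{cf}
Conditions \cQ{} and \textup{(CF)} together imply \textup{(b)}.
\end{proposition}
\begin{proof}
Let $\delta$ be a conflation. Clearing denominators and moving negative terms
gives $[\delta^{\oplus n}\oplus\beta]=[\gamma]$, where $n\geq1$ and
$\beta,\gamma$ are finite direct sums of AR conflations. Denote the conflations
on the two sides by $X_i\infl Y_i\defl Z_i$ for $i=1,2$. Then
$X_2\oplus Y_1\oplus Z_2\cong X_1\oplus Y_2\oplus Z_1$. Adding to each the split
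conflation on the end terms of the other therefore makes their terms
isomorphic, and does not change their defects. Since $\gamma^*$ has finite
length, (CF) shows that $(\delta^*)^{\oplus n}\oplus\beta^*$, and hence
$\delta^*$, has finite length.
\end{proof}

\subsection{The error term of a relation}
This subsection is independent of the previous two.

\begin{setting}\label{set}
Assume that $\EE$ is Ext-finite, has a projective generator and satisfies \cQ,
and that $\un\EE$ has a weak cogenerator $C$. Write
\begin{equation}\label{rel}
[\sigma_C]=\sum_{i=1}^n b_i[\alpha_i]\qquad(b_i\in\Q),
\end{equation}
where $\alpha_i$ is an AR conflation ending at $Z_i$. Let
$\FF\subseteq\ind\EE$ be the finite set consisting of the $Z_i$ and the
indecomposable projectives. For $W\in\EE$ put
\[
\theta(W):=\ell\,\sigma_C^*(W)-\sum_{i=1}^n b_i\,\ell\,\alpha_i^*(W).
\]
\end{setting}

The function $\theta$ is additive on direct sums and zero on projectives.

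\begin{proposition}\label{key}
In Setting \ref{set}, the following hold.
\begin{enumerate}
\item $\theta(W)>0$ for every $W\in\ind\EE\setminus\FF$. In particular, if
$\theta=0$, then $\EE$ is of finite type.
\item If $\EE$ is Hom-finite, then $\theta=0$.
\item $\theta(V)=-\theta(W)$ for every conflation $V\infl P\defl W$ with $P$
projective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For such $W$ we have $\alpha_i^*(W)=0$ for all $i$, while
$\sigma_C^*(W)=\un\EE(W,C)\neq0$.

(2) Apply the linear form $[T]\mapsto\ell\,\EE(W,T)$ to \eqref{rel} and use
Lemma \ref{count}(1).

(3) Apply the linear form $[T]\mapsto\ell\Ext^1(W,T)$ to \eqref{rel} and use
Lemma \ref{count}(2).
\end{proof}

\section{Applications to algebras and orders}\label{sec4}
Let $\Lambda$ be a module-finite algebra over $R$, where $R$ is artinian or
complete local. Then $\Lambda$ is semiperfect and the category $\fmod\Lambda$
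of finitely generated modules is Krull-Schmidt. Let $J$ be the Jacobson radical
of $\Lambda$.

A full subcategory $\EE$ of $\fmod\Lambda$ is \emph{resolving} if it contains
$\Lambda$ and is closed under summands, extensions and kernels of surjections.
It is then an exact category with enough projectives, and these form
$\add\Lambda$. It is \emph{contravariantly finite} if each $M\in\fmod\Lambda$
has a \emph{right $\EE$-approximation}: a map from an object of $\EE$ to $M$
through which all such maps factor.

\subsection{A weak cogenerator}
\begin{lemma}\label{cogen}
If $\EE$ is resolving and $C\to\Lambda/J$ is a right $\EE$-approximation, then
$C$ is a weak cogenerator of $\un\EE$.
\end{lemma}
\begin{proof}
Let $W\in\EE$ be indecomposable with $\un\EE(W,C)=0$. As $W$ has a simple
quotient, there is a non-zero map $W\to\Lambda/J$. It factors through $C$,
hence through a projective, so it lifts to a map $W\to\Lambda$ whose image is
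not contained in $J$. Write $\Lambda=\bigoplus_jP_j$, where each $P_j$ has a
unique maximal submodule. Then some component $W\to P_j$ is surjective. It
splits, so $W\cong P_j$ is projective.
\end{proof}

\subsection{Artin algebras}
\begin{proof}[Proof of Theorem \ref{A}]
Here $\EE$ is Hom-finite and Ext-finite. Propositions \ref{ab}(1) and \ref{bc}
give (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ \cQ. If \cQ{} holds,
we are in Setting \ref{set} by Lemma \ref{cogen}, and (a) follows from
Proposition \ref{key}(1) and (2).
\end{proof}

\subsection{Orders}
Let $R$ be a complete Cohen-Macaulay local ring. We write $\CM\Lambda$ for the
category of modules in $\fmod\Lambda$ that are maximal Cohen-Macaulay over $R$.
That $\Lambda$ is an \emph{order} means $\Lambda\in\CM\Lambda$. That it has
\emph{at most an isolated singularity} means $\gl\Lambda_p=\height p$ for all
non-maximal primes $p$ of $R$. We assume both and put $\EE=\CM\Lambda$. Two
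standard facts are needed.

First, $\EE$ is resolving by the depth lemma, and every finitely generated
$\Lambda$-module has a right $\EE$-approximation by Auslander-Buchweitz
\cite{ab}. So $\un\EE$ has a weak cogenerator by Lemma \ref{cogen}.

Second, $\EE$ is Ext-finite. Indeed, let $W\in\EE$, let $p$ be non-maximal with
$W_p\neq0$, and let $\mathbf{x}$ be a system of parameters of $R_p$. It is a
regular sequence on $W_p$, so
\[
\pd_{\Lambda_p}W_p+\height p=\pd_{\Lambda_p}(W_p/\mathbf{x}W_p)\le\height p.
\]
Thus $W_p$ is projective. Hence for $X\in\EE$ the finitely generated $R$-module
$\Ext^1_\Lambda(W,X)$ is supported only at the maximal ideal.

Consequently we are in Setting \ref{set} as soon as \cQ{} holds.

\begin{proof}[Proof of Theorem \ref{B}(1) and (2)]
(1) follows from Propositions \ref{ab} and \ref{bc}. For (2), assume \cQ{} and
put $m=\gl\Lambda$. For every $W\in\EE$ the module $\Omega^mW$ is projective,
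so Proposition \ref{key}(3) gives $\theta(W)=(-1)^m\theta(\Omega^mW)=0$. Now
(a) follows from Proposition \ref{key}(1).
\end{proof}

\section{Syzygies and Gorenstein orders}\label{sec5}
Even when $\theta$ does not vanish, its change of sign restricts the syzygies.

\begin{theorem}\label{syz}
In Setting \ref{set}, each indecomposable $V\in\Omega\EE$ belongs to $\FF$ or
is a summand of some $\Omega Z_i$. In particular, $\Omega\EE$ is of finite
type.
\end{theorem}
\begin{proof}
Suppose that $V\notin\FF$, and take a conflation $V\infl P\defl W$ with $P$
projective. By Proposition \ref{key}, $\theta(W)=-\theta(V)<0$. So $\theta$ is
negative on some indecomposable summand of $W$, which can only be one of the
$Z_i$. By Schanuel's lemma, $\Omega Z_i$ is a summand of $V\oplus P'$ for some
projective $P'$. It is not projective, since
$\theta(\Omega Z_i)=-\theta(Z_i)>0$. Therefore it has $V$ as a summand.
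\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3) and (4)]
(3) is a special case of Theorem \ref{syz}. For a Gorenstein order,
$\EE=\CM\Lambda$ is a Frobenius category by definition, so $\Omega\EE=\EE$.
Hence (4) follows from (1) and (3).
\end{proof}

\appendix
\section{Orders of dimension one}\label{app}
It is left open in \cite[Remark 4.16]{en} whether the homological assumptions
in Theorem \ref{B}(2) and (4) can be dropped. In dimension one they can,
because $\theta$ also changes sign under the AR translation. For commutative
domains, (c) $\Rightarrow$ (a) is due to Auslander-Reiten \cite{ar}; we have
not found the general statement in the literature. We make no claim about
higher dimensions.

\begin{theorem}
In Theorem \ref{B}, if $\dim R=1$, then the four conditions are equivalent.
\end{theorem}
\begin{proof}
Let $\omega$ be the canonical module of $R$, and put $D=\Hom_R(-,\omega)$ and
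$(-)^\vee=\Hom_\Lambda(-,\Lambda)$. We use Auslander's description of AR
sequences \cite{functors}: if $W\in\EE$ is indecomposable and non-projective
with projective cover $P\to W$, then there is an AR conflation ending at $W$
whose first term is
\[
\tau W=D\coker(W^\vee\to P^\vee).
\]
In particular, $\tau W$ is indecomposable and determines $W$. (The base ring in
\cite{functors} is Gorenstein. This is no restriction, as $R$ is a quotient of
a complete Gorenstein local ring of dimension one.)

Let $K$ be the total quotient ring of $R$, so that $K\otimes_R\Lambda$ is
semisimple. After tensoring with $K$, the sequence
$0\to\tau W\to D(P^\vee)\to D(W^\vee)\to0$ is split exact. Over
$K\otimes_R\Lambda$, the functor $D((-)^\vee)$ becomes a composite of two
dualities which respect the blocks, so it fixes every isomorphism class. Hence
$K\otimes_R(W\oplus\tau W)\cong K\otimes_RP$. Clearing denominators, we obtain
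an exact sequence
\[
0\to W\oplus\tau W\to P\to N\to0
\]
with $N$ of finite length.

Now assume \cQ. Apply the linear form $[T]\mapsto\ell\Ext^1_\Lambda(N,T)$ to
\eqref{rel}, and use Lemma \ref{count}(2) in the category $\fmod\Lambda$. The
defects involved vanish at $N$, since $N$ has no non-zero map to an object of
$\EE$. The result is
\[
\theta(W)+\theta(\tau W)=0.
\]
By Proposition \ref{key}(1), one of $W$ and $\tau W$ lies in $\FF$. This leaves
finitely many possibilities for $W$, so (a) holds.
\end{proof}

\end{document}
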